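\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Edge}{\mathrm{Edge}}
\newcommand{\GO}{\mathrm{GO}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\BCSP}{\mathrm{BCSP}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}

\title{\bf Dichotomies for Graph Orientation and Bipartite Edge CSPs\\ via Linear Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

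\begin{abstract}
A graph orientation problem asks for an orientation that satisfies a local constraint at every vertex. It is a special case of a bipartite edge CSP. With constants available, classifications are known when the constraints are symmetric, and, apart from $\Delta$-matroid parity, when variables may be left unconstrained. We settle the case in which no constraint has a free position by giving an explicit P versus NP-complete dichotomy. This covers all orientation problems with prescribed in-degrees, and in particular Eulerian orientations of mixed graphs under arbitrary local constraints. Consequently, every bipartite Boolean edge CSP with constants is in P or NP-complete unless all its constraints are $\Delta$-matroids.

The proof rests on a dichotomy, over every finite domain, for CSPs whose instances obey a linear conservation law. Such a problem can be tractable although its relations have no useful polymorphism. We identify the larger set of operations that governs its complexity, and show that these operations preserve the support of the basic linear programming relaxation.
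\end{abstract}

\section{Introduction}

Given an undirected graph and a prescribed in-degree for each vertex, a flow computation decides whether there is an orientation with these in-degrees. The problem changes when a vertex also restricts \emph{which} of its edges may point inward. Write $1$ for an incoming edge and $0$ for an outgoing edge, so that the restriction at a vertex of degree $r$ is a relation $R\subseteq\{0,1\}^r$. For a finite set $\Gamma$ of relations, the \emph{graph orientation problem} $\GO(\Gamma)$ asks whether a graph with vertices labeled from $\Gamma$ has an orientation satisfying every label.

More generally, an instance of the \emph{bipartite edge CSP} $\Edge(\Gamma_1\mid\Gamma_2)$ is a bipartite graph whose edges are variables. Its left vertices carry relations from $\Gamma_1$, and its right vertices carry relations from $\Gamma_2$. Subdividing every edge shows that $\GO(\Gamma)$ is $\Edge(\Gamma\mid\{\neq\})$. The relations $\{0\}$ and $\{1\}$ are called the \emph{constants}. In an orientation problem they fix the direction of an edge.

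The complexity of these problems is of interest for two reasons. First, they refine Schaefer's theorem~\cite{Sch} to variables that occur twice. Feder~\cite{Fed} showed that, with constants and no bipartition, $\Delta$-matroids are the only possible new tractable relations. Kazda, Kolmogorov and Rol\'inek~\cite{KKR} proved that even $\Delta$-matroids are tractable. Feder and Ford~\cite{FF} classified the bipartite problems, up to $\Delta$-matroid parity, when both sides have the constants and the free unary relation $\{0,1\}$. The MIT Hardness Group~\cite{MIT} recently classified $\GO(\Gamma)$ with constants for \emph{symmetric} relations, and applied this to tiling problems.

Second, these are the decision versions of Holant problems. The counting versions have now been classified on the Boolean domain~\cite{LMW}, but this does not classify the decision versions, as perfect matchings show. Meng, Wang and Xia~\cite{MWX} needed an NP oracle to count weighted Eulerian orientations. Its queries are orientation problems with some directions fixed, and they noted that existing work did not address their complexity. Guan, Shao and Shi~\cite{GSS} removed the oracle by a linear programming algorithm, for the relations that arise on the tractable side of the counting problem.

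The difficulty without the free unary relation is that a variable cannot be discarded. If every relation has constant Hamming weight, then a gadget that copies a variable must also produce negated copies, and all of them have to be used. This defeats the usual reductions, and for a good reason. Consider
\[
R_1=\{100,010,001\},\qquad R_2=\{1100,1010,0011\}.
\]
The CSP over $R_1$ is NP-complete and $R_2$ is not a $\Delta$-matroid, so Feder's theorem makes the non-bipartite edge CSP over $R_1$, $R_2$ and the constants NP-complete. Yet the orientation problem is in P. The reason is that the coordinatewise majority of three tuples either stays in the relation or has smaller weight. If we add $\{110,101,011\}$, where the majority can have larger weight, the orientation problem becomes NP-complete.

In this paper we determine all such cases. Write $\maj$ for ternary majority and $\oplus_3$ for ternary XOR. An operation is an \emph{up-polymorphism} of a constant-weight relation if, applied to tuples of the relation, it gives a tuple of the relation or a tuple of larger weight. \emph{Down-polymorphisms} are defined with smaller weight. A relation has a \emph{free position} if two of its tuples differ in exactly one coordinate.

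\begin{theorem}\label{thm:main}
Let $\Gamma_1,\Gamma_2$ be finite sets of nonempty Boolean relations, each containing the constants. Suppose that no relation in $\Gamma_1\cup\Gamma_2$ has a free position. Then $\Edge(\Gamma_1\mid\Gamma_2)$ is in {\rm P} if one of the following holds, and is {\rm NP}-complete otherwise.
\begin{enumerate}
\item[\rm(1)] For some $i$, every relation in $\Gamma_i$ has just one tuple.
\item[\rm(2)] Every relation in $\Gamma_1\cup\Gamma_2$ is an even $\Delta$-matroid.
\item[\rm(3)] One of $\wedge,\vee,\maj,\oplus_3$ is a polymorphism of $\Gamma_1\cup\Gamma_2$.
\item[\rm(4)] Every relation has constant weight, and $\maj$ or $\oplus_3$ is an up-polymorphism of one of $\Gamma_1,\Gamma_2$ and a down-polymorphism of the other.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:eo}
Let $\Gamma$ be a finite set of nonempty constant-weight relations containing the constants. Then $\GO(\Gamma)$ is in {\rm P} if every relation is the set of bases of a matroid, or if $\maj$ or $\oplus_3$ is an up-polymorphism of $\Gamma$ or a down-polymorphism of $\Gamma$. Otherwise it is {\rm NP}-complete. The same criterion classifies Eulerian orientation problems with pre-oriented edges.
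\end{corollary}

Theorem~\ref{thm:main} covers what lies outside the setting of Feder and Ford. Combining the two gives the following.

\begin{corollary}\label{cor:all}
Let $\Gamma_1,\Gamma_2$ be finite sets of nonempty Boolean relations, each containing the constants. If some relation is not a $\Delta$-matroid, then $\Edge(\Gamma_1\mid\Gamma_2)$ is in {\rm P} or {\rm NP}-complete. The same holds for $\GO(\Gamma)$ when $\Gamma$ contains the constants.
\end{corollary}

We do not address the remaining case, in which all relations are $\Delta$-matroids and some are not even. It is the $\Delta$-matroid parity problem left open in~\cite{Fed,FF,KKR}.

Our method also applies to larger domains and without constants. A \emph{duplicator} on a finite set $D$ is a relation $\{(\pi_1(a),\dots,\pi_r(a)):a\in D\}$, where the $\pi_j$ are permutations of $D$. Graph orientation with a duplicator was classified in~\cite{MIT} when the other relations are symmetric and of constant weight.

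\begin{theorem}\label{thm:dup}
Let $\Gamma_1,\Gamma_2$ be finite sets of relations on any finite domain. Suppose that each contains a duplicator of arity at least two, and that one of these duplicators has arity at least three. Then $\Edge(\Gamma_1\mid\Gamma_2)$ is in {\rm P} or {\rm NP}-complete, according to a decidable criterion.
\end{theorem}

We now outline the proofs. Give each occurrence of a variable charge $+1$ in a left constraint and $-1$ in a right constraint. An instance is \emph{balanced} if every variable has total charge zero. We show that, outside cases covered by earlier theorems, gadgets simulate all balanced instances. We then classify balanced CSPs for arbitrary charges and domains (Theorem~\ref{thm:balanced}). The relevant operations are those that preserve the relations on the \emph{recurrent} matrices of tuples, namely the matrices whose columns can be completed to a balanced instance. If none of these operations has a tractable form, a universal balanced instance gives hardness. If one does, we delete all tuples outside the support of the linear programming relaxation, and the operation becomes a polymorphism of what remains.

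This last step extends a theorem of Guan, Shao and Shi~\cite{GSS}, who proved it for $\oplus_3$ and Eulerian relations. We use their construction of a new feasible point from independent samples of an old one. They show that the construction stays inside the relations by means of a cubic identity specific to $\oplus_3$. Recurrent matrices replace that identity, work for every operation, and give the matching hardness result.

\section{Preliminaries}

\subsection{Edge CSPs and gadgets}

A \emph{language} is a finite set of nonempty relations of positive arity on a finite domain $D$. We discard empty relations, since any instance using one is unsatisfiable. An instance $I=(X,\CC)$ of $\CSP(\Gamma)$ has a set $X$ of variables and a multiset $\CC$ of constraints $C=(R_C;x_1,\dots,x_r)$ with $R_C\in\Gamma$. Variables may repeat within a constraint. A solution is a map $X\to D$ that sends each scope into its relation.

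\begin{definition}[Bipartite edge CSP]
An instance of $\Edge(\Gamma_1\mid\Gamma_2)$ is a bipartite multigraph $(V_1,V_2,E)$. Each $v\in V_i$ has a relation $R_v\in\Gamma_i$ of arity $\deg v$ and an ordering of its incident edges $E(v)$. The question is whether some $\sigma:E\to D$ has $\sigma|_{E(v)}\in R_v$ for every $v$.
\end{definition}

A \emph{gadget} is an instance with dangling edges, called \emph{ports}. A port is \emph{left} or \emph{right} according to the side of its vertex, and a left port may be joined to a right port. The relation of a gadget consists of the assignments to its ports that extend to solutions. If all ports are on one side, we say that this relation is \emph{available} on that side. Adding it to the language of that side does not change the complexity. When both sides have the constants, fixing coordinates of an available relation gives a relation available on the same side. We call this \emph{pinning}.

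For Boolean tuples, $\wt(\alpha)$ is the Hamming weight, $\alpha\sd\beta$ is the set of coordinates where $\alpha$ and $\beta$ differ, and $\alpha\oplus S$ is $\alpha$ with the coordinates in $S$ flipped. If all tuples of $R$ have the same weight, we denote it by $\wt(R)$. The relation is \emph{Eulerian} if this weight is half its arity.

\begin{definition}[$\Delta$-matroid]
A Boolean relation $R$ is a $\Delta$-matroid if for all $\alpha,\beta\in R$ and $i\in\alpha\sd\beta$ there is $j\in\alpha\sd\beta$, possibly equal to $i$, with $\alpha\oplus\{i,j\}\in R$. It is even if all its weights have the same parity.
\end{definition}

The constant-weight $\Delta$-matroids are exactly the sets of bases of matroids.

\subsection{Quasi-polymorphism}

An \emph{$n$-matrix} of $R\subseteq D^r$ is an $n\times r$ matrix $M$ whose rows belong to $R$. Its columns are $M_1,\dots,M_r\in D^n$. For $f:D^n\to D$, put $f(M)=(f(M_1),\dots,f(M_r))$. Then $f$ \emph{preserves} $R$, or is a \emph{polymorphism} of $R$, if $f(M)\in R$ for every such $M$. An operation is a polymorphism, up-polymorphism or down-polymorphism of a language if it is one for every relation in it.

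\begin{definition}[Balanced CSP]
A charged language is a language $\Gamma$ with a vector $c(R,j)\in\mathbb Z^m$ for every position $j$ of every $R\in\Gamma$. The same relation may be listed several times with different charges. The charge $\ch(x)$ of a variable $x$ in an instance is the sum of $c(R_C,j)$ over all pairs $(C,j)$ such that $x$ is in position $j$ of $C$. The instance is balanced if $\ch(x)=0$ for all $x$. We write $\BCSP(\Gamma)$ for $\CSP(\Gamma)$ restricted to balanced instances.
\end{definition}

For two languages $\Gamma_1,\Gamma_2$, let $\Gamma^\pm$ be their disjoint union, with charge $\epsilon(R)=+1$ on all positions of $R\in\Gamma_1$ and $\epsilon(R)=-1$ on all positions of $R\in\Gamma_2$. Every instance of $\Edge(\Gamma_1\mid\Gamma_2)$ is an instance of $\BCSP(\Gamma^\pm)$.

We regard an $n$-matrix $M$ of $R$ as the constraint $(R;M_1,\dots,M_r)$ on the variable set $D^n$. In particular, a matrix always comes with its charged relation.

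\begin{definition}[Recurrent matrix and quasi-polymorphism]
An $n$-matrix is recurrent if it occurs in a balanced instance on $D^n$ all of whose constraints are $n$-matrices. An operation $f:D^n\to D$ is a quasi-polymorphism of $\Gamma$ if $f(M)\in R$ for every $R\in\Gamma$ and every recurrent $n$-matrix $M$ of $R$.
\end{definition}

Recurrence is the feasibility of a finite rational linear system, so it is decidable. With all charges zero, quasi-polymorphisms are the usual polymorphisms. The term comes from~\cite{GSS}, where it refers to the up and down conditions for $\oplus_3$ introduced in~\cite{MWX}. The next two lemmas show that those conditions are a special case.

For a Boolean $3$-matrix $M$, let $n_u$ be the number of columns equal to $u\in\{0,1\}^3$, and put $\kappa(M)=n_{100}-n_{011}$.

\begin{lemma}\label{lem:kappa}
If $M$ is a $3$-matrix of a constant-weight relation $R$, then $\kappa(M)=n_{010}-n_{101}=n_{001}-n_{110}$. Moreover,
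\[
\wt(\maj(M))=\wt(R)-\kappa(M),\qquad \wt(\oplus_3(M))=\wt(R)+2\kappa(M).
\]
\end{lemma}

\begin{proof}
The majority differs from the first row exactly in the columns $100$ and $011$. Hence $\wt(R)-\wt(\maj(M))=n_{100}-n_{011}$. The other two rows give the other two expressions for $\kappa(M)$. The XOR differs from the first row exactly in the columns $010,001,101,110$, so its weight exceeds $\wt(R)$ by $n_{010}+n_{001}-n_{101}-n_{110}=2\kappa(M)$.
\end{proof}

\begin{lemma}\label{lem:updown}
If $f\in\{\maj,\oplus_3\}$ satisfies condition {\rm(4)} of Theorem~\ref{thm:main}, then $f$ is a quasi-polymorphism of $\Gamma^\pm$.
\end{lemma}

\begin{proof}
By (4) and Lemma~\ref{lem:kappa}, the numbers $\epsilon(R)\kappa(M)$ are all nonnegative or all nonpositive. Their sum over a balanced instance of $3$-matrices is $\ch(100)-\ch(011)=0$. So every recurrent $M$ has $\kappa(M)=0$. Then $f(M)$ has weight $\wt(R)$, and (4) gives $f(M)\in R$.
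\end{proof}

\subsection{Known results}

A \emph{Siggers operation} is a map $s:D^4\to D$ satisfying $s(x,y,z,x)=s(y,x,y,z)$ for all $x,y,z$. It need not be idempotent.

\begin{theorem}[Schaefer~\cite{Sch}]\label{thm:sch}
For a Boolean language $\Gamma$, $\CSP(\Gamma)$ is in {\rm P} if $\Gamma$ is preserved by a constant operation or by one of $\wedge,\vee,\maj,\oplus_3$. Otherwise it is {\rm NP}-complete.
\end{theorem}

\begin{theorem}[Bulatov~\cite{Bul}, Zhuk~\cite{Zhu}; see~\cite{BKW} for this formulation]\label{thm:bz}
For a language $\Gamma$ on a finite domain, $\CSP(\Gamma)$ is in {\rm P} if $\Gamma$ has a Siggers polymorphism. Otherwise it is {\rm NP}-complete.
\end{theorem}

Let $\CSP_2(\Gamma)$ be the restriction of $\CSP(\Gamma)$ to instances in which every variable occurs exactly twice, in two different constraints.

\begin{theorem}[Feder~\cite{Fed}; stated in this form in~\cite{KKR}]\label{thm:fed}
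Let $\Gamma$ be a Boolean language containing the constants. If $\CSP(\Gamma)$ is {\rm NP}-hard and some relation of $\Gamma$ is not a $\Delta$-matroid, then $\CSP_2(\Gamma)$ is {\rm NP}-hard.
\end{theorem}

\begin{theorem}[Kazda, Kolmogorov and Rol\'inek~\cite{KKR}]\label{thm:kkr}
If every relation of $\Gamma$ is an even $\Delta$-matroid, then $\CSP_2(\Gamma)$ is in {\rm P}.
\end{theorem}

The following result is used only for Corollary~\ref{cor:all}.

\begin{theorem}[Feder and Ford~\cite{FF}]\label{thm:ff}
Suppose that each of the Boolean languages $\Gamma_1,\Gamma_2$ contains $\{0\}$, $\{1\}$ and $\{0,1\}$, and that some relation in $\Gamma_1\cup\Gamma_2$ is not a $\Delta$-matroid. Then $\Edge(\Gamma_1\mid\Gamma_2)$ is in {\rm P} or {\rm NP}-complete.
\end{theorem}

\section{An LP-based algorithm}

Let $I=(X,\CC)$ be an instance over a charged language $\Gamma$. Its basic linear programming relaxation is the following system.
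\begin{equation}\label{eq:lp}
\begin{aligned}
&\lambda_{C,\alpha}\ge0,\quad p_{x,a}\ge 0
&&\text{for } C\in\CC,\ \alpha\in R_C,\ x\in X,\ a\in D,\\
&\sum_{a\in D}p_{x,a}=1
&&\text{for } x\in X,\\
&\sum_{\alpha\in R_C:\ \alpha_j=a}\lambda_{C,\alpha}=p_{x_j,a}
&&\text{for } C=(R_C;x_1,\dots,x_r),\ 1\le j\le r,\ a\in D.
\end{aligned}
\end{equation}
Let $\mathsf P(I)$ be its polytope of solutions. The \emph{LP support} $\LL(C)$ is the set of $\alpha\in R_C$ such that $\lambda_{C,\alpha}>0$ at some point of $\mathsf P(I)$.

\begin{lemma}\label{lem:same}
If $\mathsf P(I)$ is empty, then $I$ has no solution. Otherwise, replacing every $R_C$ by $\LL(C)$ does not change the set of solutions.
\end{lemma}

\begin{proof}
The indicator vectors of the values and tuples used by a solution form a point of $\mathsf P(I)$. Thus every solution uses a tuple of $\LL(C)$ at $C$. Conversely, $\LL(C)\subseteq R_C$.
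\end{proof}

\begin{theorem}[The LP support is closed]\label{thm:closed}
If $I$ is balanced, then every quasi-polymorphism of $\Gamma$ preserves $\LL(C)$ for every $C\in\CC$.
\end{theorem}

We prove Theorem~\ref{thm:closed} in Section~\ref{sec:lift}. For an operation $f$, let $\Gamma_f$ consist of all nonempty subrelations of relations in $\Gamma$ that are preserved by $f$. This is a finite language with polymorphism $f$.

\medskip
\noindent\begin{minipage}{\linewidth}
\textbf{Algorithm 1.} Fix $\Gamma$ and a quasi-polymorphism $f$ such that $\CSP(\Gamma_f)$ is in P.
\smallskip\hrule\smallskip
\textsc{Input:} a balanced instance $I$.\qquad \textsc{Output:} whether $I$ has a solution.
\begin{enumerate}\itemsep0pt
\item If $\mathsf P(I)$ is empty, reject.
\item For all $C$ and $\alpha\in R_C$, maximize $\lambda_{C,\alpha}$ over $\mathsf P(I)$. This determines every $\LL(C)$.
\item Replace every $R_C$ by $\LL(C)$, and solve the resulting instance of $\CSP(\Gamma_f)$.
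\end{enumerate}
\hrule
\end{minipage}

\begin{proposition}\label{prop:alg}
$\BCSP(\Gamma)$ is in {\rm P} if $\Gamma$ has a Siggers quasi-polymorphism, or if $\Gamma$ is Boolean and has $\maj$ or $\oplus_3$ as a quasi-polymorphism.
\end{proposition}

\begin{proof}
For such an operation $f$, $\CSP(\Gamma_f)$ is in P by Theorem~\ref{thm:bz} or Theorem~\ref{thm:sch}. By Theorem~\ref{thm:closed}, the instance in step 3 is over $\Gamma_f$. Lemma~\ref{lem:same} shows that the answer is correct. The algorithm solves polynomially many linear programs of polynomial size.
\end{proof}

\section{Hardness through balanced instances}

\subsection{A universal balanced instance}

Let $W_n$ be the set of $n$-ary quasi-polymorphisms of $\Gamma$. We view it as a relation on $D$ with coordinates indexed by $D^n$. It contains the $n$ projections. The next lemma is a balanced version of the indicator construction of Jeavons, Cohen and Gyssens~\cite{JCG}.

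\begin{lemma}\label{lem:universal}
$\CSP(\{W_n\})$ reduces to $\BCSP(\Gamma)$ in polynomial time. Every $n$-ary polymorphism of $W_n$ is a quasi-polymorphism of $\Gamma$.
\end{lemma}

\begin{proof}
For each recurrent $n$-matrix, choose a balanced instance of $n$-matrices containing it. Let $U_n$ be the multiset union of these instances, on the common variable set $D^n$. Then $U_n$ is balanced, and its constraints are exactly the recurrent $n$-matrices, with multiplicities. Its set of solutions is therefore $W_n$.

Replace each constraint $(W_n;(y_u)_{u\in D^n})$ of a given instance by a copy of $U_n$, with $y_u$ substituted for $u$. The solutions do not change. Every variable receives a sum of zero charges, so the new instance is balanced.

Finally, let $g:D^n\to D$ preserve $W_n$. Applying $g$ coordinatewise to the $n$ projections gives the tuple $(g(u))_{u\in D^n}$. Hence $g\in W_n$.
\end{proof}

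\begin{theorem}[Dichotomy for balanced CSPs]\label{thm:balanced}
For every charged language $\Gamma$ on a finite domain, $\BCSP(\Gamma)$ is in {\rm P} if $\Gamma$ has a Siggers quasi-polymorphism, and is {\rm NP}-complete otherwise. This condition is decidable.
\end{theorem}

\begin{proof}
The tractable case is Proposition~\ref{prop:alg}. In the other case, Lemma~\ref{lem:universal} shows that $W_4$ has no Siggers polymorphism. So $\CSP(\{W_4\})$ is NP-hard by Theorem~\ref{thm:bz}, and it reduces to $\BCSP(\Gamma)$. To decide the condition, list the recurrent $4$-matrices and test every $4$-ary operation.
\end{proof}

\subsection{Simulating balanced instances}

A \emph{tie} is a gadget with two left ports and two right ports whose relation is $\{(a,a,a,a):a\in D\}$. It is a bipartite counterpart of the synchronizer of~\cite{MIT}, where Boolean duplicators are analyzed for graph orientation.

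\begin{lemma}\label{lem:tie}
Suppose that a duplicator of arity $r\ge2$ is available on the left, a duplicator of arity $s\ge2$ is available on the right, and $\max(r,s)\ge3$. Then there is a tie, and $\Edge(\Gamma_1\mid\Gamma_2)$ is polynomial-time equivalent to $\BCSP(\Gamma^\pm)$.
\end{lemma}

\begin{proof}
Let the duplicators be given by permutations $\pi_1,\dots,\pi_r$ and $\rho_1,\dots,\rho_s$. A left duplicator is in \emph{state} $a$ if its tuple is $(\pi_1(a),\dots,\pi_r(a))$, and similarly on the right. The value on any one port determines the state.

Take a left duplicator $(g,j)$ for each permutation $g$ of $D$ and each $j\le s$. Take a right duplicator $(h,i)$ for each permutation $h$ of $D$ and each $i\le r$. Join port $i$ of $(g,j)$ to port $j$ of $(h,i)$ whenever $\pi_i g=\rho_j h$. This uses every port exactly once. For each $a\in D$, putting $(g,j)$ in state $g(a)$ and $(h,i)$ in state $h(a)$ gives a solution $\sigma_a$.

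Choose a connected component of this graph of duplicators. All its degrees are at least two and some degree is at least three, so it has more edges than vertices. Hence two edges $e,e'$ lie outside a spanning tree. Cut each of them into a left port and a right port. The resulting gadget is connected, so the state of one vertex determines all states. The $\sigma_a$ already realize every state of that vertex, and so they are the only solutions. Thus the two ports from $e$ carry $\tau(a)$ and the two ports from $e'$ carry $\tau'(a)$, for some permutations $\tau,\tau'$.

Take two copies of this gadget, and join the left $e'$-port of each to the right $e'$-port of the other. Both copies must use the same $a$, and every $a$ is possible. The four remaining ports form a tie.

An edge instance is already balanced. Conversely, a variable of a balanced instance has $k$ left occurrences and $k$ right occurrences for some $k$. If $k=0$, delete it, and if $k=1$, represent it by an edge. For $k\ge2$, form a chain of $k-1$ ties, joining a left port of each to a right port of the next. The chain has $k$ left and $k$ right ports, whose only restriction is that they be equal. Join them to the occurrences of the variable.
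\end{proof}

We next find duplicators in Boolean languages. Call distinct $\alpha,\beta\in R$ \emph{adjacent} if no third tuple of $R$ agrees with them outside $\alpha\sd\beta$. Pinning the coordinates outside $\alpha\sd\beta$ then gives a duplicator of arity $|\alpha\sd\beta|$.

Any two tuples $\alpha,\beta\in R$ are joined by a \emph{geodesic}: a sequence in $R$ with consecutive tuples adjacent, along which each coordinate of $\alpha\sd\beta$ flips once and no other coordinate flips. Indeed, if they are distinct and not adjacent, a third tuple splits $\alpha\sd\beta$ into two nonempty parts, and we apply induction.

The first half of the following proof is a local exchange argument of a kind familiar from matroid theory; see~\cite{Mur}.

\begin{lemma}\label{lem:nonmatroid}
Suppose that both sides have the constants and that $\neq$ is available on both sides. Let $R\in\Gamma_i$ have constant weight, with all adjacent pairs at distance two. If $R$ is not a $\Delta$-matroid, then a duplicator of arity four is available on the side of $R$.
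\end{lemma}

\begin{proof}
For $\alpha,\beta\in R$ and $k\in\alpha\sd\beta$, call $j\in\alpha\sd\beta$ a \emph{witness} for $(\alpha,\beta,k)$ if $\alpha\oplus\{k,j\}\in R$. Constant weight forces $j\ne k$. Choose a triple without a witness such that $d=|\alpha\sd\beta|$ is minimal. Then $d$ is even and $d\ge4$.

Suppose that $d\ge6$. Let $\delta$ be the tuple two steps before $\beta$ on a geodesic from $\alpha$, so that $|\delta\sd\beta|=4$. If $k\in\alpha\sd\delta$, then $(\alpha,\delta,k)$ has a witness by minimality, and this is also a witness for $(\alpha,\beta,k)$. Thus $k\in\delta\sd\beta$. By minimality, $(\delta,\beta,k)$ has a witness $j$. Put $\gamma=\delta\oplus\{k,j\}\in R$. Then $k\in\alpha\sd\gamma\subsetneq\alpha\sd\beta$, so $(\alpha,\gamma,k)$ has a witness, which again is a witness for $(\alpha,\beta,k)$. This contradiction gives $d=4$.

Pin the coordinates outside $\alpha\sd\beta$. The resulting relation $P$ has constant weight and contains two complementary tuples, so its weight is two. Order its coordinates with $k$ first, followed by the other coordinate on which $\alpha$ has the value $b=\alpha_k$. Then $1100,0011\in P$. No tuple of $P$ begins with $(1-b,b)$, since such a tuple would provide a witness. So at most one of the prefixes $01$ and $10$ occurs in $P$.

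Take two copies of $P$. Connect their first ports through a $\neq$ from the other side, and do the same with their second ports. The two prefixes must be complementary, so they are $11$ and $00$, in either order. The four remaining ports have the relation $\{0011,1100\}$.
\end{proof}

\subsection{Boolean quasi-polymorphisms}

In this subsection, constant operations, $\wedge$ and $\vee$ are regarded as ternary operations that ignore their extra arguments.

\begin{proposition}\label{prop:boolean}
Suppose that each of the Boolean languages $\Gamma_1,\Gamma_2$ contains the constants and a relation with at least two tuples. If conditions {\rm(3)} and {\rm(4)} of Theorem~\ref{thm:main} fail, then $\BCSP(\Gamma^\pm)$ is {\rm NP}-hard.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:universal} with $n=3$ and Theorem~\ref{thm:sch}, it suffices to prove the following: if one of Schaefer's six operations is a quasi-polymorphism $f$ of $\Gamma^\pm$, then (3) or (4) holds.

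Let $e_u$, for $u\in\{0,1\}^3$, be the standard basis of $\mathbb Q^{\{0,1\}^3}$. A $3$-matrix $M$ of $R$ has charge vector $\chi(M)=\epsilon(R)\sum_j e_{M_j}$. Let $K$ be the cone of nonnegative rational combinations of all these vectors. Clearing denominators shows that $M$ is recurrent if and only if $-\chi(M)\in K$.

The constants on the two sides give $\pm e_{000},\pm e_{111}\in K$. Their matrices are recurrent, so $f$ is not constant.

Let $\alpha\neq\beta$ be tuples of $R$. Let $p$ count the coordinates where $(\alpha_j,\beta_j)=(0,1)$, and let $q$ count those where $(\alpha_j,\beta_j)=(1,0)$. For $u\in\{0,1\}^3$, form the matrix whose row $t$ is $\alpha$ if $u_t=0$ and $\beta$ if $u_t=1$. It has $p$ columns $u$ and $q$ columns $\bar u$, the complement of $u$, and its other columns are constant. Hence
\begin{equation}\label{eq:pair}
\epsilon(R)\,(p\,e_u+q\,e_{\bar u})\in K\qquad\text{for every }u.
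\end{equation}
Add this vector to the one for $\bar u$. Both sides contain such a relation $R$, so we obtain $\pm(e_u+e_{\bar u})\in K$. Therefore $K$ contains the linear space $K_0$ spanned by $e_{000}$, $e_{111}$ and all $e_u+e_{\bar u}$.

Suppose first that some relation does not have constant weight. Choose $\alpha,\beta$ in it with $p\ne q$. Modulo $K_0$, the vectors \eqref{eq:pair} for $u$ and $\bar u$ are $\pm(p-q)e_u$. So $K$ is the whole space, and every $3$-matrix is recurrent. Then $f$ is a polymorphism, and (3) holds.

Now suppose that all relations have constant weight. By Lemma~\ref{lem:kappa},
\[
\chi(M)\equiv\epsilon(R)\kappa(M)\,(e_{100}+e_{010}+e_{001})\pmod{K_0}.
\]
If $\epsilon(R)\kappa(M)$ takes both a positive and a negative value, then every $3$-matrix is recurrent, and again (3) holds.

Otherwise these numbers are all nonnegative or all nonpositive. Every matrix with $\kappa(M)=0$ is recurrent, since its charge vector lies in $K_0$. This applies to the matrix with rows $\alpha,\beta,\beta$, where $\alpha\ne\beta$ lie in some $R$. Neither $\alpha\wedge\beta$ nor $\alpha\vee\beta$ has weight $\wt(R)$, so $f$ is $\maj$ or $\oplus_3$. If $\kappa(M)=0$, then $f(M)\in R$. If $\kappa(M)\neq0$, then Lemma~\ref{lem:kappa} shows that $\wt(f(M))-\wt(R)$ is nonzero, with one fixed sign for $R\in\Gamma_1$ and the opposite sign for $R\in\Gamma_2$. This is (4).
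\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The problem is in NP. Under (1), the vertices on one side determine all edges, and we check that single assignment. Under (2) we use Theorem~\ref{thm:kkr}, and under (3) we use Theorem~\ref{thm:sch}. Under (4) we use Lemma~\ref{lem:updown} and Proposition~\ref{prop:alg}.

Suppose that all four conditions fail. Since (1) fails, each side has an adjacent pair. There are no free positions, so every adjacent pair is at distance at least two. Thus a duplicator of arity at least two is available on each side.

\smallskip
\emph{Case 1: some adjacent pair is at distance at least three.}
Lemma~\ref{lem:tie} applies, and the problem is NP-hard by Proposition~\ref{prop:boolean}.

\smallskip
In the remaining cases all adjacent pairs are at distance two. Following geodesics shows that each relation has weights of a single parity. Since (2) fails, some relation $R$ is not a $\Delta$-matroid.

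\smallskip
\emph{Case 2: some adjacent pair has different weights.}
Binary equality is then available on one side, and the other side has equality or $\neq$. If it has $\neq$, the chain $\neq,=,\neq$ gives it equality too. Given an instance of $\CSP_2(\Gamma_1\cup\Gamma_2)$, place each constraint on a side that contains its relation. Subdivide each edge within a side by an equality from the other side. This is a reduction to $\Edge(\Gamma_1\mid\Gamma_2)$. Since (3) fails and the constants are present, $\CSP(\Gamma_1\cup\Gamma_2)$ is NP-hard. Theorem~\ref{thm:fed} now gives NP-hardness.

\smallskip
\emph{Case 3: every adjacent pair has equal weights.}
Then all relations have constant weight, and $\neq$ is available on both sides. Lemma~\ref{lem:nonmatroid}, applied to $R$, gives a duplicator of arity four. We conclude by Lemma~\ref{lem:tie} and Proposition~\ref{prop:boolean}.
\end{proof}

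When $\Gamma$ contains the constants, $\GO(\Gamma)$ is equivalent to $\Edge(\Gamma\mid\{\neq,\{0\},\{1\}\})$. Indeed, a right constant is obtained by attaching the opposite left constant to $\neq$.

\begin{proof}[Proof of Corollary~\ref{cor:eo}]
A constant-weight relation has no free position, so Theorem~\ref{thm:main} applies. The right language consists of matroids and is preserved by $\maj$ and $\oplus_3$, but not by $\wedge$ or $\vee$. Therefore (1) implies (2), and (3) implies (4). Conditions (2) and (4) are the stated ones.

Now let all relations other than the constants be Eulerian. A pre-oriented edge can be cut into two pendant edges ending in opposite constants. Conversely, consider an instance with constants. Check and delete any edge joining two constants. Exactly half of all edge ends receive the value $1$, so we may reject unless the two constants occur equally often. We then pair opposite constants and merge each pair of pendant edges into one pre-oriented edge. The two problems are thus equivalent, and the constants do not affect the criterion.
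\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
If no relation has a free position, apply Theorem~\ref{thm:main}. If all relations on one side have a single tuple, the problem is in P as before. Otherwise, pinning makes $\{0,1\}$ available on one side. On the other side, take a relation with two tuples that differ at some position, and attach $\{0,1\}$ to all its other positions. This makes $\{0,1\}$ available on both sides, and Theorem~\ref{thm:ff} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dup}]
By Lemma~\ref{lem:tie}, the problem is equivalent to $\BCSP(\Gamma^\pm)$. By Theorem~\ref{thm:balanced}, it is in P if $\Gamma^\pm$ has a Siggers quasi-polymorphism, and NP-complete otherwise.
\end{proof}

\section{Exploiting the balance condition with product distributions}\label{sec:lift}

It remains to prove Theorem~\ref{thm:closed}. Let $I=(X,\CC)$ be balanced. We may assume that $\mathsf P(I)$ is nonempty. Let $(\lambda,p)$ be the average of its vertices. This point is rational, and $\lambda_{C,\alpha}>0$ exactly when $\alpha\in\LL(C)$.

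Fix $n\geq1$. For an $n$-matrix $M$ of $R_C$ with rows $\alpha^1,\dots,\alpha^n$, and for $x\in X$ and $u\in D^n$, define
\[
w_C(M)=\prod_{t=1}^n\lambda_{C,\alpha^t},\qquad P_x(u)=\prod_{t=1}^n p_{x,u_t}.
\]
Thus $w_C(M)>0$ exactly when all rows of $M$ lie in $\LL(C)$, and $P_x$ is a probability distribution on $D^n$. Multiplying $n$ of the marginal equations in \eqref{eq:lp} gives, for $C=(R_C;x_1,\dots,x_r)$,
\begin{equation}\label{eq:marg}
\sum_{M:\ M_j=u}w_C(M)=P_{x_j}(u).
\end{equation}

\begin{lemma}\label{lem:rec}
Every $n$-matrix of $R_C$ whose rows lie in $\LL(C)$ is recurrent.
\end{lemma}

\begin{proof}
Let $N$ be a common denominator of all the numbers $w_C(M)$. Form an instance on $D^n$ by taking $Nw_C(M)$ copies of $M$ for every $C\in\CC$ and every $n$-matrix $M$ of $R_C$. Write $x_{C,j}$ for the variable in position $j$ of $C$. By \eqref{eq:marg}, the charge of $u\in D^n$ in the new instance is
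\[
N\sum_{C\in\CC}\sum_j c(R_C,j)\sum_{M:\ M_j=u}w_C(M)
=N\sum_{C\in\CC}\sum_j c(R_C,j)\,P_{x_{C,j}}(u)
=N\sum_{x\in X}P_x(u)\ch(x).
\]
This is zero because $I$ is balanced. So the new instance is balanced, and it contains every $M$ with $w_C(M)>0$.
\end{proof}

The last step is the construction of~\cite{GSS}, carried out for an arbitrary operation.

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Let $f:D^n\to D$ be a quasi-polymorphism. For $\beta\in R_C$ and $a\in D$, define
\[
\mu_{C,\beta}=\sum_{M:\ f(M)=\beta}w_C(M),\qquad q_{x,a}=\sum_{u:\ f(u)=a}P_x(u).
\]
These numbers are nonnegative, and $\sum_a q_{x,a}=1$. By Lemma~\ref{lem:rec}, $f(M)\in R_C$ whenever $w_C(M)>0$. Hence \eqref{eq:marg} gives
\[
\sum_{\beta\in R_C:\ \beta_j=a}\mu_{C,\beta}
=\sum_{M:\ f(M_j)=a}w_C(M)
=\sum_{u:\ f(u)=a}P_{x_j}(u)=q_{x_j,a}.
\]
Thus $(\mu,q)\in\mathsf P(I)$. If all rows of $M$ lie in $\LL(C)$, then $\mu_{C,f(M)}\ge w_C(M)>0$. Therefore $f(M)\in\LL(C)$.
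\end{proof}

\begin{thebibliography}{MWX25}

\bibitem[BKW17]{BKW} L.~Barto, A.~Krokhin and R.~Willard. Polymorphisms, and how to use them. In \emph{The Constraint Satisfaction Problem: Complexity and Approximability}, Dagstuhl Follow-Ups 7, pages 1--44, 2017.

\bibitem[Bul17]{Bul} A.~A. Bulatov. A dichotomy theorem for nonuniform CSPs. In \emph{FOCS}, pages 319--330, 2017.

\bibitem[Fed01]{Fed} T.~Feder. Fanout limitations on constraint systems. \emph{Theoret. Comput. Sci.}, 255:281--293, 2001.

\bibitem[FF06]{FF} T.~Feder and D.~Ford. Classification of bipartite Boolean constraint satisfaction through delta-matroid intersection. \emph{SIAM J. Discrete Math.}, 20(2):372--394, 2006. Also ECCC TR05-016.

\bibitem[GSS26]{GSS} J.~Guan, S.~Shao and K.~Shi. An LP algorithm for counting Eulerian orientations through the lens of quasi-polymorphism. arXiv:2607.27961, 2026.

\bibitem[JCG97]{JCG} P.~Jeavons, D.~Cohen and M.~Gyssens. Closure properties of constraints. \emph{J. ACM}, 44(4):527--548, 1997.

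\bibitem[KKR19]{KKR} A.~Kazda, V.~Kolmogorov and M.~Rol\'inek. Even delta-matroids and the complexity of planar Boolean CSPs. \emph{ACM Trans. Algorithms}, 15(2), 2019. arXiv:1602.03124.

\bibitem[LMW26]{LMW} C.~Liu, B.~Meng and J.~Wang. A full complexity dichotomy for complex-valued Boolean Holant problems. arXiv:2610.00081, 2026.

\bibitem[MIT26]{MIT} MIT Hardness Group, Z.~Abel, E.~D. Demaine, J.~Diomidova, J.~Li and Z.~Zhou. Planar graph orientation frameworks, applied to KPlumber and polyomino tiling. arXiv:2603.03488, 2026.

\bibitem[Mur03]{Mur} K.~Murota. \emph{Discrete Convex Analysis}. SIAM, 2003.

\bibitem[MWX25]{MWX} B.~Meng, J.~Wang and M.~Xia. The $\mathrm{FP}^{\mathrm{NP}}$ versus \#P dichotomy for \#EO. arXiv:2502.02012, 2025.

\bibitem[Sch78]{Sch} T.~J. Schaefer. The complexity of satisfiability problems. In \emph{STOC}, pages 216--226, 1978.

\bibitem[Zhu20]{Zhu} D.~Zhuk. A proof of the CSP dichotomy conjecture. \emph{J. ACM}, 67(5), 2020.

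\end{thebibliography}

\end{document}
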